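\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\init}{\theta_{\rm init}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Posterior sampling in nonlinear PDE models\\ without stability or identifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing polynomial-time guarantees for posterior sampling in nonlinear PDE inverse problems rely on stability estimates for the forward map or its gradient. We show that these can be replaced by the tangential cone condition, a bound on the Taylor remainder that involves no injectivity. Under this condition and for rescaled Gaussian priors, gradient descent followed by a Langevin algorithm for the true posterior yields samples from a cold start. With $N$ observations, $O(N^2\zeta^{-2}\log(1/\zeta))$ gradient evaluations suffice for accuracy $\zeta$, however large the discretisation dimension. A second algorithm samples in total variation in polynomial time, uniformly over balls of ground truths. The posterior contracts to the minimum-norm parameter compatible with the dynamics. The results cover the interaction potential of the McKean--Vlasov equation for every continuous initial condition, the reaction term of a reaction-diffusion equation, and the joint inference of potentials, reaction term and initial state.
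\end{abstract}

\tableofcontents

\section{Introduction}

Bayesian inference for a parameter of a partial differential equation leads to a Gibbs measure on a high-dimensional space, from which one has to draw samples \cite{Stuart,CRSW}. If this measure is strongly log-concave, Langevin algorithms do so in polynomial time \cite{DM}. A nonlinear forward map $\G$ destroys log-concavity, and Markov chains may then need exponential time \cite{BMNW}. Dimension-free spectral gaps are known in some generality \cite{HSV}, but they come without polynomial control in the sample size $N$.

Nickl and Wang \cite{NW} found a way around this obstacle, developed further in \cite{BN,Nickl,Alt}. A stability estimate for $\G$ confines the posterior to a small ball around the ground truth. \emph{Gradient stability}, a lower bound for $D\G$ that deteriorates at most polynomially with the dimension, makes the posterior log-concave on that ball. Given a warm start in the ball, one can then sample. Altmeyer \cite{Alt} showed that the chain need not be modified outside the ball, and computable warm starts have been constructed for several stable problems \cite{Wang,Jam}. Castre and Nickl \cite{CN} carried out this programme, assuming a warm start, for the interaction potential in the McKean--Vlasov model of \cite{NPR}. They left the case of an unknown reaction term open.

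To our knowledge, every such guarantee requires the inverse problem to be identifiable and at most polynomially ill-posed. This is a serious restriction. In the McKean--Vlasov model it excludes \emph{every} smooth initial condition. A reaction term is never identifiable outside the range of the observed solution. In such problems the posterior stays spread out in the directions that the data do not determine, and describing that spread is a main purpose of computing it.

We show that stability is not needed. The structure used in \cite{CN} to differentiate $\G$ also bounds the curvature of $\G$ in terms of its gradient. Where the gradient is small the likelihood is therefore nearly flat, and the convexity of the prior takes over.

\subsection{General framework}

We identify a parameter with its sequence of coefficients in an orthonormal basis of the reproducing kernel Hilbert space of a Gaussian process. For $s\ge0$ put
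\[
|\theta|_s^2=\sum_{j\ge1}j^{-2s}\theta_j^2,\qquad |\theta|=|\theta|_0 .
\]
These norms become weaker as $s$ grows. Let $\G(\theta)$ be a real function on a probability space $(\X,\mu)$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. For a ground truth $\theta_0\in\ell^2$ we observe
\[
Y_i=\G(\theta_0)(X_i)+\eps_i,\qquad X_i\sim\mu,\quad \eps_i\sim\mathcal N(0,1),\quad i=1,\dots,N,
\]
with all $X_i,\eps_i$ independent, and write $P^N_{\theta_0}$ for the law of the data. The prior is the rescaled Gaussian measure $\Pi=\mathcal N(0,\lambda^{-1}I_D)$ on the space $\R^D$ of the first $D$ coefficients, as in \cite{MNP,NW,CN}. The posterior $\pi$ has density proportional to $e^{-\lambda U}$, where
\begin{equation}\label{eq:U}
U(\theta)=\frac1{2\lambda}\sum_{i=1}^N\big(Y_i-\G(\theta)(X_i)\big)^2+\frac12|\theta|^2 .
\end{equation}
We make two assumptions. The first is a routine smoothness requirement.

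\begin{assumption}[Smoothness]\label{as:smooth}
For some $b>1/2$ and $a>b+1/2$, the map $\G$ is $C^3$ from $\{\theta:|\theta|_b<\infty\}$ to the bounded measurable functions on $\X$. For every $m$ there is $L(m)$ such that
\[
\|D^k\G(\theta)[h_1,\dots,h_k]\|_\infty\le L(m)\,|h_1|_a\cdots|h_k|_a,\qquad |\theta|_b\le m,\quad k=1,2,3.
\]
\end{assumption}

\begin{assumption}[Cone condition]\label{as:cone}
The remainder $Q(\theta,\theta')=\G(\theta)-\G(\theta')-D\G(\theta')[\theta-\theta']$ satisfies
\[
\|Q(\theta,\theta')\|\le L(m)\,|\theta-\theta'|_b\,\|\G(\theta)-\G(\theta')\|,\qquad |\theta|_b,\,|\theta'|_b\le m .
\]
\end{assumption}

No smallness of $L(m)$ is required. Both assumptions hold for a constant map, so they carry no information about identifiability. Throughout, $\lambda=\lambda_N$ and $D=D_N$ satisfy
\begin{equation}\label{eq:scaling}
\lambda\le N,\qquad \lambda N^{-1/(2a+1)}\to\infty,\qquad D\ge N^{1/(2a+1)},\qquad\text{and we put }\ \delta=\sqrt{\lambda/N}.
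\end{equation}
There is no upper bound on $D$.

Assumption \ref{as:cone} is a form of the tangential cone condition, used by Hanke, Neubauer and Scherzer \cite{HNS} to prove local convergence of the Landweber iteration. It arises as follows. Suppose, as in \cite{CN}, that $u=\G(\theta)$ is defined by an equation $f(\theta,u)=0$ with $D_2f$ invertible, and suppose that $f$ is affine in $\theta$. Put $u'=\G(\theta')$ and $A=D_2f(\theta',u')$. Implicit differentiation gives $A\,D\G(\theta')[\theta-\theta']=-f(\theta,u')=f(\theta,u)-f(\theta,u')$. Hence
\begin{equation}\label{eq:affine}
Q(\theta,\theta')=A^{-1}\int_0^1\big[D_2f(\theta',u')-D_2f(\theta,u'+s(u-u'))\big]\,ds\;(u-u').
\end{equation}
Gradient stability is a lower bound for $D_1f$, and this operator does not occur in \eqref{eq:affine}. The cone condition only needs upper bounds for the linearised PDE. Kaltenbacher, Nguyen and Scherzer \cite{KNS} verified local cone conditions for other parabolic problems by a reduction of this kind.

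\subsection{Main results}

We sample with the prior-preconditioned Langevin algorithm
\begin{equation}\label{eq:ula}
\vartheta_0=\init+\lambda^{-1/2}\xi_0,\qquad
\vartheta_{k+1}=\vartheta_k-\gamma\nabla U(\vartheta_k)+\sqrt{\gamma(2-\gamma)/\lambda}\;\xi_{k+1},\qquad \xi_k\overset{\rm iid}{\sim}\mathcal N(0,I_D).
\end{equation}
The factor $2-\gamma$ makes the scheme exact for the prior, as in \cite{CRSW}. The drift is that of the true posterior, and $\init$ is computed from the data by projected gradient descent. Our first result is stated in full in Theorem \ref{thm:mix}.

\begin{claim}[Dimension-free Langevin sampling]
Suppose that Assumptions \ref{as:smooth} and \ref{as:cone} hold, and that $\lambda=o(N)$. Fix $\theta_0\in\ell^2$. For all large $N$, with $P^N_{\theta_0}$-probability at least $1-e^{-c\lambda}$, the point $\init$ is found in $O(\delta^{-4})$ gradient steps. After $k=O(\delta^{-4}\zeta^{-2}\log(1/\zeta))$ further steps, $\vartheta_k$ lies within distance $\zeta$ of an exact posterior draw, except with probability $(k+1)e^{-c\lambda}$. Here $\delta^{-4}\le N^2$, and no constant depends on $D$.
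\end{claim}

The constants are uniform over $|\theta_0|\le M$, provided that for each $\theta_0$ a bounded number of dyadic ranges of $\delta$ is excluded. A second algorithm has no such exceptions (Theorem \ref{thm:tv}).

\begin{claim}[Uniform sampling in total variation]
Suppose that Assumptions \ref{as:smooth} and \ref{as:cone} hold. For all $N\ge N_0(M)$ and all $|\theta_0|\le M$, with $P^N_{\theta_0}$-probability at least $1-e^{-c\lambda}$, the posterior can be sampled to total variation error $\zeta+2e^{-\lambda}$ at a cost polynomial in $N$, $D$ and $1/\zeta$.
\end{claim}

We also identify what the posterior learns. It contracts to the element $\theta^\dagger$ of smallest norm in $\{\theta:\G(\theta)=\G(\theta_0)\}$ (Theorem \ref{thm:contraction}). The applications concern the equation
\begin{equation}\label{eq:pde}
\partial_tu=\Delta u+\nabla\cdot(u\nabla V+u\,\nabla W*u)+R(u)\quad\text{on }(0,T]\times\T^d,\qquad u(0)=\phi,
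\end{equation}
with $\mu$ uniform on $\X=[0,T]\times\T^d$. It contains both models of \cite{CN}.

\begin{claim}[Nonlinear parabolic equations]
In every dimension $d$, and for Sobolev priors of explicit smoothness, both assumptions hold when any subset of $(V,W,R,\phi)$ is unknown. The initial condition, if known, may be any continuous function. A single run of gradient descent from the origin produces $\init$.
\end{claim}

See Theorems \ref{thm:pde} and \ref{thm:mckv}. For comparison, the sampling theorem \cite[Theorem 3.11]{CN} for $W$ assumes
\begin{itemize}
\item a polynomial lower bound on all Fourier coefficients of $\phi$;
\item Sobolev smoothness of $W_0$ larger than $48+18d$;
\item the bound $D\lesssim\lambda$;
\item a starting point within a negative power of $D$ of the truth.
\end{itemize}
It also runs the chain on a convexified surrogate. For the same prior family and scaling we need smoothness larger than $d+1$, and none of the other items.

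Our results have limits of their own. We use rescaled priors and a known bound $M$, on which the constants may depend badly. As in \cite{NW,CN}, we assume that $\G$ and its gradient can be evaluated exactly. Our verification of the cone condition needs observations of the whole space-time field and a parameter that enters the equation affinely. It does not cover boundary measurements or general link functions.

The central estimate is Proposition \ref{prop:mono}. It says that the negative curvature of $U$ due to the likelihood is at most of order $\delta^{-2}\|\G(\theta)-\G(\theta_0)\|^2$ and is essentially confined to low frequencies. Related convexity phenomena are known for deterministic Tikhonov functionals \cite{CK}. We show that under the posterior this quantity is bounded, and that it is small outside the exceptional ranges of $\delta$. The latter step uses an approximate source condition in the sense of \cite{Hof}. We also borrow synchronous coupling from the log-concave theory \cite{DM}, and the idea of removing a few nonconvex directions by a mixture decomposition from \cite{KLR}. Our use of exponential weights is in the spirit of convexification methods such as \cite{KLZ}.

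\subsection{Notation}

The inner product of $\ell^2$ is $\ip\cdot\cdot$, and $P_J$ is the projection onto the first $J$ coordinates. Gradients are Euclidean gradients on $\R^D$. We write $\ip fg_N=N^{-1}\sum_if(X_i)g(X_i)$ with associated seminorm $\|\cdot\|_N$, and use the same notation for the noise vector $\eps$. The space $C^k_b(\R)$ consists of the $C^k$ functions whose derivatives of orders $0,\dots,k$ are bounded. Constants $C,c>0$ may change from line to line.

\section{Cone conditions in nonlinear PDE models}

\subsection{Reaction-diffusion equations with drift and interaction}

Let $p=(V,W,R,\phi)$ range over the Banach space $\mathcal P=C^1(\T^d)\times C^1(\T^d)\times C_b^4(\R)\times C(\T^d)$. Define
\[
\I g(t)=\int_0^te^{(t-s)\Delta}g(s)\,ds,\qquad \J g(t)=\int_0^t\nabla\cdot e^{(t-s)\Delta}g(s)\,ds .
\]
A solution of \eqref{eq:pde} means a solution $u\in C(\X)$ of
\begin{equation}\label{eq:mild}
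u=F(p,u):=e^{t\Delta}\phi+\I[R(u)]+\J[u\nabla V+u\,\nabla W*u].
\end{equation}
Lemma \ref{lem:wp} shows that there is a unique solution $u_p$.

Some components of $p$ are known and fixed. We expand each unknown component as
\[
\sum_{j\ge1}\theta_j(1+|k_j|^2)^{-\alpha/2}\mathsf e_j ,
\]
where $(\mathsf e_j)$ is the real trigonometric basis, with or without the constant, ordered by the size of the frequency $k_j$. Each component has its own exponent $\alpha$. The reaction term is modelled as a function with a given, arbitrarily large, period. Since $1+|k_j|^2\simeq j^{2/d}$, the norm $|\theta|_s$ is equivalent to the $H^{\alpha-sd}$ norm, with $d$ replaced by $1$ for $R$. If several components are unknown we interlace their coefficients, which preserves these equivalences. This defines an affine map $\theta\mapsto p(\theta)$, and we set $\G(\theta)=u_{p(\theta)}$.

\begin{theorem}[Cone condition]\label{thm:pde}
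Let $a>1$. Suppose that the unknown components satisfy, respectively,
\[
\alpha_V>1+\tfrac d2+ad,\qquad \alpha_W\ge1+ad,\qquad \alpha_R>\max(5,\tfrac52+a),\qquad \alpha_\phi>\tfrac d2+ad .
\]
Then Assumptions \ref{as:smooth} and \ref{as:cone} hold for this $a$ and some $b$. Moreover, for $|\theta|_b,|\theta'|_b\le m$ and $\kappa\ge\kappa_0(m)$,
\begin{equation}\label{eq:wcone}
\|e^{-\kappa t}Q(\theta,\theta')\|\le C(m)\,\kappa^{-1/2}\,|\theta-\theta'|_b\,\big\|e^{-\kappa t}(\G(\theta)-\G(\theta'))\big\| .
\end{equation}
\end{theorem}

\begin{proof}
Choose $b\in(1/2,a-1/2)$ close to $1/2$. By Sobolev embedding, $|\theta-\theta'|_b$ controls the norm of $p(\theta)-p(\theta')$ in $\mathcal P$, and $|\theta-\theta'|_a$ controls the weaker norm $\|\cdot\|_-$ of Lemma \ref{lem:wp}. That lemma therefore gives Assumption \ref{as:smooth}.

Let $p,\tilde p$ lie in a bounded subset of $\mathcal P$, with solutions $u,\tilde u$. Put $v=u-\tilde u$, $\bar p=p-\tilde p=(\bar V,\bar W,\bar R,\bar\phi)$ and $A=\mathrm{Id}-D_2F(\tilde p,\tilde u)$. As $F$ is linear in $p$,
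\[
A\,Du_{\tilde p}[\bar p]=F(\bar p,\tilde u),\qquad v=F(\bar p,\tilde u)+F(p,u)-F(p,\tilde u).
\]
It follows that
\begin{align*}
A\big(v-Du_{\tilde p}[\bar p]\big)&=F(p,u)-F(p,\tilde u)-D_2F(\tilde p,\tilde u)v\\
&=\I\big[R(u)-R(\tilde u)-\tilde R'(\tilde u)v\big]
+\J\big[v\nabla\bar V+v\,\nabla\bar W*\tilde u+\tilde u\,\nabla\bar W*v+v\,\nabla W*v\big].
\end{align*}
The first bracket is bounded pointwise by $(\|\bar R'\|_\infty+\|R''\|_\infty\|v\|_\infty)|v|$, and $\|v\|_\infty\le C\|\bar p\|_{\mathcal P}$ by Lemma \ref{lem:wp}. With Young's inequality for the convolutions, both brackets have $L^2(\T^d)$ norm at most $C\|\bar p\|_{\mathcal P}\|v(t)\|_{L^2}$ at each time $t$. Now \eqref{eq:heat} and the bound on $A^{-1}$ in Lemma \ref{lem:wp} give \eqref{eq:wcone}. Taking $\kappa=\kappa_0(m)$ and removing the weight, at the cost of a factor $e^{\kappa T}$, gives Assumption \ref{as:cone}.
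\end{proof}

\begin{remark}\label{rem:rd}
If only $R$ is unknown, then $D\G[\bar R]=A^{-1}\I[\bar R(u)]$ vanishes exactly when $\bar R=0$ on the range of $u$. This kernel is infinite-dimensional as soon as the range does not cover a full period. Gradient stability for this model is discussed in \cite[Remark 2.2]{CN}. Our results apply whether it holds or not.
\end{remark}

\subsection{McKean--Vlasov equation}

Now let $V=R=0$, let $\phi$ be known, and write $\rho_W$ for the solution and $\alpha=\alpha_W$. Theorem \ref{thm:pde} applies to every continuous $\phi$ and every $\alpha>d+1$, with $a=(\alpha-1)/d$. For more regular $\phi$ we can increase $a$, and so allow less rescaling of the prior.

\begin{theorem}\label{thm:mckv}
Let $\alpha>d+1$ and $\phi\in H^\beta$ with $\beta>3+d/2$. Then Assumptions \ref{as:smooth} and \ref{as:cone} and the bound \eqref{eq:wcone} hold for some $a>\alpha/d$. In particular \eqref{eq:scaling} holds for $\lambda=N^{d/(2\alpha+d)}$ and any $D\gtrsim\lambda$.
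\end{theorem}

This is the prior of \cite[Section 3.3]{CN}, where our $\alpha$ is denoted by $\alpha+1$.

\begin{proof}
Only the derivative bounds need improvement. Let $W$ range over a bounded subset of $C^1$, put $\rho=\rho_W$, and write $X_n=C([0,T];H^n)$. For $n>d/2$ the product estimate $\|fg\|_{H^n}\lesssim\|f\|_\infty\|g\|_{H^n}+\|f\|_{H^n}\|g\|_\infty$ gives
\[
\|\rho\,\nabla W*\rho\|_{H^n}\lesssim\|\nabla W\|_\infty\|\rho\|_\infty\|\rho\|_{H^n}.
\]
The contraction principle solves \eqref{eq:mild} in $X_\beta$ for a short time. The last display, the bound on $\|\rho\|_\infty$ from Lemma \ref{lem:wp}, and \eqref{eq:heat} with large $\kappa$ give an a priori bound. Hence $\rho$ is bounded in $X_\beta$. Since $H^n$ is an algebra, \eqref{eq:heat} also shows that $A=\mathrm{Id}-D_2F$ has a uniformly bounded inverse on $X_n$ for $d/2<n\le\beta$.

Choose $\sigma>1$ with $\beta-3\sigma>d/2$. We claim that
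\[
\|D^k\rho[h_1,\dots,h_k]\|_{X_{\beta-k\sigma}}\lesssim\prod_{l\le k}\|h_l\|_{H^{1-\sigma}},\qquad k\le3 .
\]
Differentiating \eqref{eq:mild} expresses $A\,D^k\rho$ as a sum of terms $\J[D^i\rho\,\nabla h_l*D^j\rho]$ with $i+j=k-1$, and terms $\J[D^i\rho\,\nabla W*D^j\rho]$ with $i+j=k$ and $i,j\ge1$. In each term every direction $h_l$ occurs once, and $i,j\le k-1$. Comparing Fourier coefficients gives $\|\nabla h*g\|_{H^n}\lesssim\|h\|_{H^{1-\sigma}}\|g\|_{H^{n+\sigma}}$. The claim follows by induction, using this inequality with $n=\beta-k\sigma$. As $X_{\beta-3\sigma}$ embeds in $C(\X)$, we may take $a=(\alpha+\sigma-1)/d$.
\end{proof}

\begin{remark}[Failure of stability]\label{rem:fail}
If $\phi\in C^\infty$, then $\rho_W\in X_n$ for all $n$. At every $W$, therefore,
\[
\|D\G[\mathsf e_j]\|=\big\|A^{-1}\J[\rho_W\nabla\mathsf e_j*\rho_W]\big\|
\]
decays faster than any power of $j$. So gradient stability with polynomial constants is false. By Lemma \ref{lem:compare} below, so is every H\"older stability estimate on $H^\alpha$ balls.

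Now let $\phi\in H^\beta$, $\beta>3+d/2$, be strictly positive. Then $\rho=\rho_{W_0}>0$ by the maximum principle. Testing $\nabla\cdot(\rho\,\nabla h*\rho)=0$ against $h*\rho$ shows that $D\G[h]=0$ if and only if $\hat h_k=0$ for every $k\ne0$ with $\hat\rho_k(\cdot)\not\equiv0$. Thus $\theta^\dagger$ retains exactly those Fourier modes of $W_0$ that the dynamics excite. For a wrapped Gaussian $\phi$ these are all nonzero modes. If $\phi$ is invariant under a nontrivial translation, infinitely many modes are invisible for every $W_0$.
\end{remark}

\section{Polynomial-time posterior sampling}

\subsection{Setting}\label{sec:setting}

Assumptions \ref{as:smooth} and \ref{as:cone} and the scaling \eqref{eq:scaling} are in force throughout this section. Fix $M\ge1$ and let $|\theta_0|\le M$. Put
\[
f_\theta=\G(\theta)-\G(\theta_0),\qquad r(\theta)=\|f_\theta\|/\delta .
\]
When $D\gg\lambda$, prior draws are large in the norm $|\cdot|$. We therefore also use
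\[
\|\theta\|_\lambda^2=\sum_j\min\{1,(\lambda/j)^{2b}\}\,\theta_j^2,\qquad K_s=\{\theta\in\R^D:\|\theta\|_\lambda\le s\}.
\]
For $\lambda\ge1$ we have $|\theta|_b\le\|\theta\|_\lambda\le|\theta|$, and $\sum_j\min\{1,(\lambda/j)^{2b}\}\le C_b^2\lambda$ for some $C_b\ge1$. Set $m=3M+3C_b$, $K=K_m$, $K^+=K_{m+1}$ and $L=\max\{1,L(m+2)\}$. Gaussian concentration \cite[Chapter 2]{GN} gives
\begin{equation}\label{eq:priortail}
\Pi(K^c)\le e^{-9M^2\lambda/2}\le e^{-\lambda(3+M^2/2)} .
\end{equation}

The initialiser uses a \emph{search scheme}. This consists of a measurable weight $w:\X\to[w_0,1]$ with $w_0>0$, and of $n$ closed convex \emph{cells} in $\{\theta\in\R^D:|\theta|\le3M\}$. The cells must cover $\{|\theta|\le M\}$, and
\begin{equation}\label{eq:cell}
\|wQ(\theta,\theta')\|\le\tfrac18\|w(\G(\theta)-\G(\theta'))\|\qquad\text{for $\theta,\theta'$ in the same cell.}
\end{equation}
Neither $w$ nor $n$ may depend on $N$, $D$ or $\theta_0$. A search scheme always exists. Take $w=1$, choose $J$ and $\sigma$ with $2\sigma+2MJ^{-b}\le1/(8L)$, and use the cells
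\[
\{\theta:|P_J\theta-z|\le\sigma,\ |\theta-P_J\theta|\le M\},
\]
where $z$ runs through a $\sigma$-net of the ball of radius $M$ in $\R^J$. For equation \eqref{eq:pde}, the bound \eqref{eq:wcone} gives a better scheme: $w=e^{-\kappa t}$ for a large constant $\kappa$, with the \emph{single} cell $\{|\theta|\le M\}$.

For $\omega\in\{1,w\}$ define
\[
\Psi_\omega(\theta)=\delta^{-2}\big(\tfrac12\|\omega f_\theta\|_N^2-\ip\eps{\omega^2f_\theta}_N\big),\qquad U_\omega(\theta)=\Psi_\omega(\theta)+\tfrac12|\theta|^2,\qquad\Psi=\Psi_1 .
\]
Up to an additive constant, $U_\omega$ is the observable energy \eqref{eq:U} with the $i$th square weighted by $\omega(X_i)^2$. We identify $U$ with $U_1$. Note that $e^{-\lambda\Psi(\theta)}$ is the likelihood ratio $dP_\theta^N/dP_{\theta_0}^N$.

The proofs involve a small parameter $\tau\in(0,1/4]$. Constants $C,c,C_0,C_1,\dots$ may depend on $M$, $a$, $b$, $L(\cdot)$ and the search scheme, but \emph{not on $\tau$}. The constants $c_\tau$, $C_\tau$ and $N_0$ may also depend on $\tau$, and $N_0$ may depend on the sequence $\lambda_N$. No constant depends on $\theta_0$ or $D$. All statements are for $\tau$ sufficiently small and $N\ge N_0$. We will use that, by \eqref{eq:scaling},
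\begin{equation}\label{eq:small}
\lambda^{-a}+D^{-a}=o(\delta).
\end{equation}

\subsection{Local properties of the likelihood function}

\subsubsection{Level sets and approximate source conditions}

\begin{lemma}\label{lem:compare}
For every $m'$ there is $C(m')$ such that, for $|\theta|_b,|\theta'|_b\le m'$ and $h=\theta-\theta'$,
\[
C(m')^{-1}\|D\G(\theta')[h]\|\le\|\G(\theta)-\G(\theta')\|\le C(m')\|D\G(\theta')[h]\| .
\]
\end{lemma}

\begin{proof}
The first inequality is immediate from Assumption \ref{as:cone}. For the second put $g(s)=\G(\theta'+sh)$, and let $s,t\in[0,1]$ satisfy $0<|s-t|\le(4m'L(m'))^{-1}$. The cone condition, based first at $s$ and then at $t$, gives
\[
|s-t|\,\|g'(s)\|\le\tfrac32\|g(s)-g(t)\|\le3|s-t|\,\|g'(t)\| .
\]
Iterating a bounded number of times yields $\|g'(s)\|\le C(m')\|g'(0)\|$ on $[0,1]$. Now integrate.
\end{proof}

Let $B=D\G(\theta_0):\ell^2\to L^2(\mu)$. This operator is compact by Assumption \ref{as:smooth}. By the lemma, the set $\{\theta\in\ell^2:\|f_\theta\|=0\}$ is the affine space $\theta_0+\ker B$. Its element $\theta^\dagger$ of smallest norm is the projection of $\theta_0$ onto $(\ker B)^\perp$.

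We call $(\theta_*,\chi)\in\R^D\times\R^D$ a \emph{centre} if $|\theta_*|,|\chi|\le M$ and
\begin{equation}\label{eq:centre}
r(\theta_*)\le C_0\tau,\qquad |\ip{\theta_*-\chi}{\theta-\theta_*}|\le C_0\tau\,(1+r(\theta)^2)\quad\text{for all }\theta\in K .
\end{equation}

\begin{lemma}\label{lem:centre}
For a suitable $C_0$ the following hold.
\begin{enumerate}
\item[(i)] The pair $(P_D\theta_0,P_D\theta_0)$ is a centre.
\item[(ii)] There is a set $\mathcal N=\mathcal N(\theta_0,\tau)$ of at most $C_\tau$ integers such that, if $\lfloor\log_2(1/\delta)\rfloor\notin\mathcal N$, there is a centre with $|\chi|\le\tau$. For fixed $\theta_0$ and $\tau$, this centre satisfies $\theta_*\to\theta^\dagger$ in $\ell^2$ as $\delta\to0$ and $D\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\theta|\le M$, then $\|\G(\theta)-\G(P_D\theta)\|\le LMD^{-a}\le\tau\delta$ by \eqref{eq:small}. This proves (i).

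For (ii), write $\theta^\dagger=\sum_ic_iu_i$, where the $u_i$ are orthonormal and $B^*Bu_i=s_i^2u_i$ with $s_i>0$. Let $\mathcal N$ be the set of integers $l$ for which
\[
\sum_{i:\ \tau2^{-l-1}<s_i<2^{-l}/\tau}c_i^2>\tau^2 .
\]
Each $i$ contributes for at most $2+2\log_2(1/\tau)$ values of $l$. Hence $\#\mathcal N\le M^2\tau^{-2}(2+2\log_2(1/\tau))$. Suppose that $\lfloor\log_2(1/\delta)\rfloor\notin\mathcal N$, and put
\[
\theta^\circ=\sum_{s_i>\tau\delta}c_iu_i,\qquad
\chi^\circ=\sum_{\tau\delta<s_i<\delta/\tau}c_iu_i,\qquad
\psi=\sum_{s_i\ge\delta/\tau}c_is_i^{-2}Bu_i .
\]
Then $\theta^\circ=B^*\psi+\chi^\circ$, and
\[
|\chi^\circ|\le\tau,\qquad\|\psi\|\le M\tau/\delta,\qquad\|B(\theta^\circ-\theta_0)\|\le M\tau\delta .
\]
Take $\theta_*=P_D\theta^\circ$ and $\chi=P_D\chi^\circ$. Lemma \ref{lem:compare} and the first line of this proof give $r(\theta_*)\le C\tau$. For $\theta\in K$ we have $\theta-\theta_*\in\R^D$, so Lemma \ref{lem:compare} gives
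\[
|\ip{\theta_*-\chi}{\theta-\theta_*}|=|\ip\psi{B(\theta-\theta_*)}_{L^2(\mu)}|\le C\tau\,(r(\theta)+r(\theta_*))\le C\tau(1+r(\theta)^2).
\]
The convergence $\theta_*\to\theta^\dagger$ is clear from the definition.
\end{proof}

\subsubsection{A lower bound on the curvature}

Let $\F$ be the class of all functions
\begin{equation}\label{eq:class}
f_\theta,\qquad\int_0^1D\G(\theta_s)[v]\,ds,\qquad\int_0^1(1-s)D^2\G(\theta_s)[v,v]\,ds,
\end{equation}
where $\theta,\theta'\in K^+$, $\theta_s=\theta'+s(\theta-\theta')$ and $v\in K_1$. Taking $v=\pm h/|h|$ with $h=\theta-\theta'$, Taylor's formula gives
\begin{equation}\label{eq:member}
\G(\theta)-\G(\theta')\in|h|\,\F,\qquad Q(\theta,\theta'),\ Q(\theta',\theta)\in|h|^2\F .
\end{equation}

\begin{lemma}\label{lem:emp}
There is an event $\mathcal E$ of $P^N_{\theta_0}$-probability at least $1-e^{-c_\tau\lambda}$ on which $\|\eps\|_N\le2$ and, for all $f\in\F\cup w\F\cup w^2\F$,
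\[
\big|\|f\|_N-\|f\|\big|\le\tau(\|f\|+\delta),\qquad|\ip\eps f_N|\le\tau\delta(\|f\|+\delta).
\]
\end{lemma}

\begin{proof}
See Appendix \ref{app:emp}.
\end{proof}

\begin{lemma}\label{lem:basic}
Work on $\mathcal E$. Let $\omega\in\{1,w\}$ and $\theta,\theta'\in K^+$. Put $h=\theta-\theta'$, $g=\G(\theta)-\G(\theta')$ and $x=\|\omega g\|/\delta$.
\begin{enumerate}
\item[(i)] $\big|\Psi_\omega(\theta)-\|\omega f_\theta\|^2/(2\delta^2)\big|\le3\tau(1+r(\theta))^2$.
\item[(ii)] If $\|\omega Q(\theta',\theta)\|\le\|\omega g\|/8$, then $\delta^{-2}\ip{\omega g}{\omega D\G(\theta)[h]}_N\ge x^2/16-\tau^2(|h|^2+|h|^4)$.
\item[(iii)] If $\varphi\in s\F$ with $s\ge0$, then
$\delta^{-2}|\ip{f_{\theta'}-\eps}{\omega^2\varphi}_N|\le4(r(\theta')+\tau)\|\omega\varphi\|/\delta+2\tau(1+r(\theta'))s$.
\item[(iv)] $|\nabla\Psi_\omega(\theta)|\le C\delta^{-2}$ and $|\nabla\Psi_\omega(\theta)-\nabla\Psi_\omega(\theta')|\le C\delta^{-2}|h|_b$. These two bounds hold for all $\theta,\theta'\in\R^D$ with $|\theta|_b,|\theta'|_b\le m+2$.
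\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows directly from Lemma \ref{lem:emp}. For (ii), write $Q=Q(\theta',\theta)$, so that $D\G(\theta)[h]=g+Q$. We have
\[
\ip{\omega g}{\omega g+\omega Q}_N\ge\tfrac12\|\omega g\|_N^2-\tfrac12\|\omega Q\|_N^2 .
\]
By \eqref{eq:member} and Lemma \ref{lem:emp}, $\|\omega g\|_N/\delta\ge\frac34x-\tau|h|$ and $\|\omega Q\|_N/\delta\le\frac14x+\tau|h|^2$. Hence $\|\omega g\|_N^2/\delta^2\ge x^2/4-\tau^2|h|^2$ and $\|\omega Q\|_N^2/\delta^2\le x^2/8+2\tau^2|h|^4$, which gives (ii).

For (iii), put $y=\|\omega\varphi\|/\delta$. By Cauchy--Schwarz and Lemma \ref{lem:emp}, the left-hand side is at most $(2r(\theta')+\tau)(2y+\tau s)+\tau(y+s)$.

Part (iv) follows from Assumption \ref{as:smooth}, the bound $\|\eps\|_N\le2$, and the formula
\begin{equation}\label{eq:grad}
\ip{\nabla\Psi_\omega(\theta)}v=\delta^{-2}\ip{f_\theta-\eps}{\omega^2D\G(\theta)[v]}_N .\qedhere
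\end{equation}
\end{proof}

The next estimate replaces the local curvature bound that is usually derived from gradient stability. Only one of the two points has to fit the data.

\begin{proposition}[Curvature]\label{prop:mono}
On $\mathcal E$, let $\theta,\theta'\in K^+$ and suppose that $h=\theta-\theta'$ satisfies $|h|\le1/(8L)$. Then
\[
\ip{\nabla U(\theta)-\nabla U(\theta')}h\ge\big(1-6\tau(1+r(\theta'))\big)|h|^2-256L^2(r(\theta')+\tau)^2|h|_b^2 .
\]
\end{proposition}

\begin{proof}
Use the notation of Lemma \ref{lem:basic} with $\omega=1$, and put $r=r(\theta')$. We have $f_\theta=f_{\theta'}+g$ and $(D\G(\theta)-D\G(\theta'))[h]=Q(\theta,\theta')+Q(\theta',\theta)$. So \eqref{eq:grad} gives
\[
\delta^2\ip{\nabla\Psi(\theta)-\nabla\Psi(\theta')}h=\ip g{D\G(\theta)[h]}_N+\ip{f_{\theta'}-\eps}{Q(\theta,\theta')+Q(\theta',\theta)}_N .
\]
By the cone condition, both remainders have norm at most $L|h|_b\|g\|\le\|g\|/8$. Apply Lemma \ref{lem:basic}(ii) to the first term and (iii), with $s=|h|^2$, to the second:
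\[
\ip{\nabla\Psi(\theta)-\nabla\Psi(\theta')}h\ge\frac{x^2}{16}-8L(r+\tau)|h|_b\,x-\big(2\tau^2+4\tau(1+r)\big)|h|^2 .
\]
Minimise over $x$, and add the contribution $|h|^2$ of the prior.
\end{proof}

\subsection{Main results}

\subsubsection{Posterior contraction}

Let $\mathcal E'$ be the intersection of $\mathcal E$ with the event
\[
\int_{K^c}e^{-\lambda\Psi}\,d\Pi\le e^{-\lambda(2+M^2/2)} .
\]
The integral has expectation $\Pi(K^c)$. By \eqref{eq:priortail} and Markov's inequality, $P^N_{\theta_0}(\mathcal E')\ge1-e^{-c_\tau\lambda}$. \emph{From now on we fix data in $\mathcal E'$.}

\begin{proposition}\label{prop:dom}
We have $\pi(K^c)\le e^{-\lambda}$ and $d\pi/d\Pi\le e^{CN}$. If $(\theta_*,\chi)$ is a centre and $\nu=\mathcal N(\theta_*,\lambda^{-1}I_D)$, then for all Borel sets $A$,
\begin{equation}\label{eq:dom}
\int_{A\cap K}e^{\lambda r^2/4}\,d\pi\le e^{(C_1\tau+|\chi|^2)\lambda}\,\nu(A)^{1/2}.
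\end{equation}
\end{proposition}

\begin{proof}
A centre exists by Lemma \ref{lem:centre}. With $\xi=\theta-\theta_*$,
\[
d\pi=Z^{-1}e^{-\lambda\Psi(\theta)-\lambda\ip{\theta_*}\xi}\,d\nu,\qquad\text{where }\ \int e^{-\lambda\Psi}d\Pi=Ze^{-\lambda|\theta_*|^2/2}.
\]
We first bound $Z$ from below. Under $\nu$, write $\xi_j=\lambda^{-1/2}g_j$ with standard normal $g_j$, and let $J=\lceil\tau\lambda\rceil$. Let $S$ be the set on which
\[
|g_j|\le(j/J)^a\ \text{ for }j\le J,\qquad\sum_{j>J}j^{-2a}g_j^2\le CJ^{1-2a},\qquad\sum_{j>J}\min\{1,(\lambda/j)^{2b}\}g_j^2\le4C_b^2\lambda ,
\]
where all indices are at most $D$. For suitable $C$, Markov's inequality shows that the last two conditions hold together with probability at least $1/2$. They are independent of the first. Since $P(|g_j|\le s)\ge s/3$ for $s\le1$, and $J!\ge(J/e)^J$, we get $\nu(S)\ge e^{-C\tau\lambda}$.

On $S$ we have $\|\xi\|_\lambda\le3C_b$, so $S\subset K$. Also $|\xi|_a^2\le C\tau^{1-2a}\lambda^{-2a}=o(\delta^2)$ by \eqref{eq:small}. Hence $r\le C\tau$ on $S$, and $\Psi\le C\tau$ there by Lemma \ref{lem:basic}(i). The set $S$ is symmetric about $\theta_*$, so Jensen's inequality removes the linear term:
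\[
Z\ge e^{-C\tau\lambda}\nu(S)\ge e^{-C\tau\lambda}\ge e^{-\lambda}.
\]
Thus $\int e^{-\lambda\Psi}d\Pi\ge e^{-\lambda(1+M^2/2)}$. The first assertion now follows from the definition of $\mathcal E'$. The second follows from $-\lambda\Psi\le N\|\eps\|_N^2/2\le2N$.

On $K$, Lemma \ref{lem:basic}(i) and \eqref{eq:centre} give, for small $\tau$,
\[
-\Psi-\ip{\theta_*}\xi\le-\tfrac12r^2+C\tau(1+r^2)-\ip\chi\xi\le-\tfrac14r^2+C\tau-\ip\chi\xi .
\]
Finally, $\int_Ae^{-\lambda\ip\chi\xi}d\nu\le e^{\lambda|\chi|^2}\nu(A)^{1/2}$ by Cauchy--Schwarz. This proves \eqref{eq:dom}.
\end{proof}

\begin{theorem}[Contraction without stability]\label{thm:contraction}
Let $(\theta_*,\chi)$ be a centre with $|\chi|\le\tau$, and put $\eta=(32(C_1+1)\tau)^{1/2}$.
\begin{enumerate}
\item[(i)] The set $\mathcal B=\{\theta\in K:r(\theta)\le\eta\}$ satisfies $\pi(\mathcal B^c)\le e^{-c_\tau\lambda}$.
\item[(ii)] There is a coupling of $\theta\sim\pi$ and $\xi\sim\mathcal N(0,I_D)$ for which
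$P\big(|\theta-\theta_*-\lambda^{-1/2}\xi|>\eta\big)\le e^{-c_\tau\lambda}$.
\end{enumerate}
Consequently, if $\theta_0$ is fixed and $\lambda=o(N)$, then $\pi(|\theta-\theta^\dagger|_b>s)\to0$ in $P^N_{\theta_0}$-probability for every $s>0$.
\end{theorem}

\begin{proof}
The first factor on the right of \eqref{eq:dom} is at most $e^{\lambda\eta^2/32}$. Taking $A=\{r>\eta\}$ gives (i).

For (ii) we use Strassen's theorem \cite[Theorem 11.6.2]{Dudley}. It states that $\nu$ and $\pi$ have a coupling at distance more than $\eta$ with probability at most $\beta$, provided $\nu(A)\le\pi(A^\eta)+\beta$ for all closed $A$. Here $A^\eta$ is the closed $\eta$-neighbourhood of $A$. Take $\beta=e^{-\lambda}+e^{-\lambda\eta^2/32}$. There is nothing to check if $\nu(A)\le e^{-\lambda\eta^2/8}$. Otherwise, the Gaussian inequality $\nu(A)\,\nu((A^\eta)^c)\le e^{-\lambda\eta^2/4}$ of \cite{Maurey} gives $\nu((A^\eta)^c)\le e^{-\lambda\eta^2/8}$. Then Proposition \ref{prop:dom} yields
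\[
\pi((A^\eta)^c)\le e^{-\lambda}+e^{\lambda\eta^2/32-\lambda\eta^2/16}=\beta ,
\]
which is the required condition.

For the last assertion, fix $\tau$ so small that $\eta<s/2$. Since $\delta\to0$, Lemma \ref{lem:centre}(ii) applies for all large $N$, and $\theta_*\to\theta^\dagger$. Also $E|\lambda^{-1/2}\xi|_b^2\le C/\lambda\to0$. Now apply (ii).
\end{proof}

\subsubsection{Initialisation}

In each cell, start from the projection of the origin and run $k_0=\lceil\tau^{-2}\delta^{-4}\rceil$ steps of projected gradient descent for $U_w$, with step size $\gamma_0=\tau\delta^4$. Let $\init$ be an iterate with the smallest value of $U_w$, over all steps and all cells. This takes at most $C_\tau\delta^{-4}$ evaluations of $U_w$ and $\nabla U_w$, and requires no knowledge of $\theta_0$.

\begin{proposition}[Cold start]\label{prop:init}
For every centre, $r(\init)^2+|\init-\theta_*|^2\le C(\tau+|\chi|)$.
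\end{proposition}

\begin{proof}
Put $E(\theta)=r(\theta)^2+|\theta-\theta_*|^2$ and $\tau'=\tau+|\chi|$. Let $\theta$ lie in a cell that contains $\theta_*$, and use the notation of Lemma \ref{lem:basic} with $\omega=w$ and $\theta'=\theta_*$. By \eqref{eq:grad},
\[
\ip{\nabla U_w(\theta)}h=\delta^{-2}\ip{wg}{wD\G(\theta)[h]}_N+\delta^{-2}\ip{f_{\theta_*}-\eps}{w^2(g+Q(\theta,\theta_*)^{\vee})}_N+|h|^2+\ip{\theta_*}h ,
\]
where $Q(\theta,\theta_*)^\vee:=Q(\theta_*,\theta)$. Since $|h|\le4M$, we can bound the terms as follows. By \eqref{eq:cell} and Lemma \ref{lem:basic}(ii), the first is at least $x^2/16-C\tau$. By (iii) and $r(\theta_*)\le C_0\tau$, the second is at least $-C\tau(1+x)$. By \eqref{eq:centre}, the last is at least $-C\tau'-C\tau r(\theta)^2$. As $x\ge w_0(r(\theta)-C_0\tau)$, for small $\tau$ we obtain
\begin{equation}\label{eq:star}
\ip{\nabla U_w(\theta)}{\theta-\theta_*}\ge cE(\theta)-C\tau' .
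\end{equation}
Projection onto the cell does not increase the distance to $\theta_*$. By Lemma \ref{lem:basic}(iv), the iterates $\theta^{(k)}$ in this cell therefore satisfy
\[
|\theta^{(k+1)}-\theta_*|^2\le|\theta^{(k)}-\theta_*|^2-2\gamma_0\ip{\nabla U_w(\theta^{(k)})}{\theta^{(k)}-\theta_*}+C\gamma_0^2\delta^{-4}.
\]
Sum over $k<k_0$ and use \eqref{eq:star}. Some iterate has $E\le C(\tau'+(\gamma_0k_0)^{-1}+\gamma_0\delta^{-4})\le C\tau'$.

It remains to check that the selection rule keeps this property. For every $\theta\in\R^D$ with $|\theta|\le3M$ we have $U_w(\theta)-\frac12|\theta_*|^2=\Psi_w(\theta)+\ip{\theta_*}{\theta-\theta_*}+\frac12|\theta-\theta_*|^2$. Lemma \ref{lem:basic}(i) and \eqref{eq:centre} then give
\[
cE(\theta)-C\tau'\le U_w(\theta)-\tfrac12|\theta_*|^2\le CE(\theta)+C\tau' .
\]
So the iterate with the smallest value of $U_w$ also has $E\le C\tau'$.
\end{proof}

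\subsubsection{Dimension-free mixing of the Langevin algorithm}

Let $\mathcal W_2$ be the Wasserstein distance of order two for the norm $|\cdot|_b$. In the examples of Section 2 this norm dominates the $L^2$ norms of the unknown functions. Let $\bar\vartheta_k$ be the radial projection of $\vartheta_k$ onto the ball $\{|\theta|_b\le N\}$.

\begin{theorem}[Mixing time]\label{thm:mix}
Suppose that Assumptions \ref{as:smooth} and \ref{as:cone} and \eqref{eq:scaling} hold, and fix $M\ge1$ and a search scheme. There are constants $\tau,c_1,c_2,n_0,N_0>0$, independent of $D$, with the following property. For every $|\theta_0|\le M$ there is a set $\mathcal N$ of at most $n_0$ integers such that, whenever $N\ge N_0$ and $\lfloor\log_2(1/\delta)\rfloor\notin\mathcal N$, the following holds with $P^N_{\theta_0}$-probability at least $1-e^{-c_2\lambda}$.

For $0<\zeta\le1/2$, run the chain \eqref{eq:ula} with $\gamma=c_1\delta^4\zeta^2$. Then for every
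\[
k\ge k_{\rm mix}=\lceil4\gamma^{-1}\log(1/\zeta)\rceil
\]
there is a coupling of $\vartheta_k$ with $\theta\sim\pi$ such that
\[
P(|\vartheta_k-\theta|>\zeta)\le(k+1)e^{-c_2\lambda}.
\]
Moreover, $\mathcal W_2^2(\mathcal L(\bar\vartheta_k),\pi)\le2\zeta^2+(k+1)e^{-c_2\lambda}$. If $\lambda=o(N)$, these conclusions hold for each fixed $\theta_0$ and all sufficiently large $N$.
\end{theorem}

\begin{proof}
Put $\eta_0=1/(8L)$. Take $\mathcal N$ and the centre from Lemma \ref{lem:centre}(ii), and $\eta,\mathcal B$ from Theorem \ref{thm:contraction}. By Propositions \ref{prop:init} and \ref{prop:mono}, we can fix $\tau$ so small that $|\init-\theta_*|+\eta\le\eta_0/2$ and
\begin{equation}\label{eq:onepoint}
\ip{\nabla U(\theta)-\nabla U(\theta')}{\theta-\theta'}\ge\tfrac12|\theta-\theta'|^2\qquad\text{for }\theta'\in\mathcal B,\ |\theta-\theta'|\le\eta_0 .
\end{equation}

\emph{Step 1: a stationary diffusion.} To avoid questions of explosion, multiply the nonnegative sum of squares in \eqref{eq:U} by a smooth compactly supported cutoff with values in $[0,1]$. Choose the cutoff equal to one on a large ball that contains $\{\theta\in\R^D:|\theta|_b\le m+2\}$. Call the resulting energy $\tilde U$ and its Gibbs measure $\tilde\pi$. By dominated convergence we may arrange that $\|\tilde\pi-\pi\|_{TV}\le e^{-\lambda}$. Since $\nabla\tilde U$ is globally Lipschitz, the equation
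\[
d\Theta_t=-\nabla\tilde U(\Theta_t)\,dt+\sqrt{2/\lambda}\,d\mathsf B_t,\qquad\Theta_0\sim\tilde\pi,
\]
with $\mathsf B$ a Brownian motion in $\R^D$, has a stationary solution. The cutoff is used only in this proof. By Theorem \ref{thm:contraction}(ii) we can couple $\Theta_0$ with $\vartheta_0$, independently of $\mathsf B$, so that $|\vartheta_0-\Theta_0|\le\eta_0/2$ except with probability $2e^{-c_\tau\lambda}$.

Let $\bar\gamma=-\log(1-\gamma)\le2\gamma$ and $t_j=j\bar\gamma$. Drive the chain by the same Brownian motion, by setting
\[
\sqrt{\gamma(2-\gamma)}\;\xi_{j+1}=\sqrt2\int_{t_j}^{t_{j+1}}e^{-(t_{j+1}-s)}\,d\mathsf B_s .
\]
These $\xi_{j+1}$ are independent standard Gaussian vectors.

\emph{Step 2: a good event.} Suppose that the initial coupling succeeds and that, for all $j<k$,
\[
\Theta_{t_j}\in\mathcal B,\qquad\sup_{t_j\le s\le t_{j+1}}|\mathsf B_s-\mathsf B_{t_j}|_b\le C\sqrt{\gamma\lambda}.
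\]
By stationarity and Theorem \ref{thm:contraction}(i), the first condition fails with probability at most $2e^{-c_\tau\lambda}$ for each $j$. The supremum in the second has mean at most $2(\bar\gamma\sum_ii^{-2b})^{1/2}$ by Doob's inequality. By Gaussian concentration, that condition fails with probability at most $e^{-\lambda}$. So the good event has probability at least $1-3(k+1)e^{-c_\tau\lambda}$.

By Lemma \ref{lem:basic}(iv), the drift has $|\cdot|_b$-norm at most $C\delta^{-2}$ as long as $|\Theta_s|_b\le m+1$. Up to the first exit from this set after time $t_j$, we therefore have on the good event
\begin{equation}\label{eq:incr}
|\Theta_s-\Theta_{t_j}|_b\le C\gamma\delta^{-2}+C\sqrt\gamma\le C\sqrt\gamma,\qquad t_j\le s\le t_{j+1}.
\end{equation}
For small $c_1$ the right-hand side is less than one. So no exit occurs, and \eqref{eq:incr} holds on the whole interval.

\emph{Step 3: contraction.} Put $h_j=\vartheta_j-\Theta_{t_j}$. Variation of constants for the linear part of the drift gives, on the good event,
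\[
h_{j+1}=h_j-\gamma\big(\nabla U(\vartheta_j)-\nabla U(\Theta_{t_j})\big)+\int_{t_j}^{t_{j+1}}e^{-(t_{j+1}-s)}\big(\nabla\Psi(\Theta_s)-\nabla\Psi(\Theta_{t_j})\big)\,ds .
\]
By Lemma \ref{lem:basic}(iv) and \eqref{eq:incr}, the integral has norm at most $C\delta^{-2}\gamma^{3/2}$. Suppose that $|h_j|\le\eta_0$. By \eqref{eq:onepoint} and Lemma \ref{lem:basic}(iv), the first two terms together have squared norm at most
\[
(1-\gamma+C\gamma^2\delta^{-4})|h_j|^2\le(1-\gamma/2)|h_j|^2 .
\]
Thus $|h_{j+1}|\le(1-\gamma/4)|h_j|+C\sqrt{c_1}\,\gamma\zeta$. Choose $c_1$ so that $4C\sqrt{c_1}\le\eta_0/2$. By induction,
\[
|h_j|\le\tfrac12\eta_0\big((1-\gamma/4)^j+\zeta\big)\le\eta_0\qquad\text{for all }j\le k .
\]
For $k\ge k_{\rm mix}$ this gives $|h_k|\le\zeta$. Finally, couple $\Theta_{t_k}\sim\tilde\pi$ with $\theta\sim\pi$ so that they differ with probability at most $e^{-\lambda}$.

\emph{Step 4: the Wasserstein bound.} Radial projection is $1$-Lipschitz for $|\cdot|_b$. If $\bar\theta$ denotes the projection of $\theta$, then
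\[
E|\bar\vartheta_k-\bar\theta|_b^2\le\zeta^2+4N^2P(|\vartheta_k-\theta|>\zeta).
\]
Since $d\pi/d\Pi\le e^{CN}$, the Gaussian tail of $|\theta|_b$ under $\Pi$ gives $E|\theta-\bar\theta|_b^2\le e^{CN-cN^2}$. As $\lambda$ grows at least like a power of $N$, the polynomial factors are absorbed by taking $c_2$ small and $N_0$ large.

The last sentence of the theorem holds because $\mathcal N$ is finite and $\delta\to0$.
\end{proof}

In particular, averages of independent copies of $\bar\vartheta_k$ approximate the posterior mean, and the posterior expectation of any Lipschitz functional, at polynomial cost.

\begin{remark}
The exceptional scales reflect real nonconvexity. The maps $\G(\theta)=\sigma e^{\theta_1}$, $0<\sigma\le1$, satisfy both assumptions with the same constants. Let $\theta_0=(10,0,\dots)$ and $\sigma e^{10}=10\delta$. Up to a constant, the expected energy in the first coordinate is $50(e^{\theta_1-10}-1)^2+\theta_1^2/2$, which has two wells. We do not prove that \eqref{eq:ula} mixes at such scales. The next theorem covers them by a different algorithm.
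\end{remark}

\subsubsection{Uniform sampling in total variation}

We use the following classical fact \cite{AK,LV}. Let $\mathcal C\subset\R^D$ be a convex body with a membership oracle, containing a known ball of radius $r_0$ and having diameter at most $R_0$. Let $H$ be a convex $\Lambda$-Lipschitz function on $\mathcal C$ with an evaluation oracle. At a cost polynomial in $D$, $R_0/r_0$, $\Lambda R_0$ and $1/\zeta$, one can
\begin{itemize}
\item sample from the density proportional to $e^{-H}1_{\mathcal C}$ with total variation error $\zeta$;
\item compute $\int_{\mathcal C}e^{-H}$ with relative error $\zeta$ and failure probability $\zeta$.
\end{itemize}

\begin{theorem}[Uniform polynomial-time sampling]\label{thm:tv}
Suppose that Assumptions \ref{as:smooth} and \ref{as:cone} and \eqref{eq:scaling} hold, and fix $M\ge1$. There are constants $c_2,N_0>0$ and a randomised algorithm with the following property. For all $N\ge N_0$ and $|\theta_0|\le M$, with $P^N_{\theta_0}$-probability at least $1-e^{-c_2\lambda}$, its output has total variation distance at most $\zeta+2e^{-\lambda}$ from $\pi$. The number of arithmetic operations and of evaluations of $\G$ and its gradient is polynomial in $N$, $D$ and $1/\zeta$. The degree of the polynomial may depend on $M$ and on the model.
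\end{theorem}

\begin{proof}
Use the centre from Lemma \ref{lem:centre}(i), for which $|\chi|\le M$. Propositions \ref{prop:dom} and \ref{prop:init} give a constant $C_2$ such that $r(\init)\le C_2$ and such that $\mathcal B_1=\{\theta\in K:r(\theta)\le C_2\}$ has posterior probability at least $1-2e^{-\lambda}$. Define the computable convex set
\[
\mathcal C=\big\{\theta\in K:\|D\G(\init)[\theta-\init]\|_N\le C_3\delta\big\}.
\]
For $\theta\in K$, the function $D\G(\init)[\theta-\init]$ lies in $2m\F$. By Lemmas \ref{lem:emp} and \ref{lem:compare}, we can therefore choose $C_3$ and then $C_4$ so that
\[
\mathcal B_1\subset\mathcal C\subset\{r\le C_4\}.
\]
It suffices to sample from $\pi$ conditioned on $\mathcal C$. This set contains a ball of radius $c\delta$ around $\init$ and has diameter at most $2mD^b$.

Fix $\tau$ so small that $6\tau(1+C_4)\le1/2$. Put $C_5=256L^2(C_4+1)^2$, and choose $J$ with $C_5J^{-2b}\le1/2$. Since $|h|_b^2\le|P_Jh|^2+J^{-2b}|h|^2$, Proposition \ref{prop:mono} gives
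\[
\ip{\nabla U(\theta)-\nabla U(\theta')}h\ge-C_5|P_Jh|^2
\]
for all sufficiently close $\theta,\theta'\in\mathcal C$, where $h=\theta-\theta'$. Hence, for every $z\in\R^J$, the function
\[
H_z(\theta)=\lambda U(\theta)+\lambda C_5|P_J\theta-z|^2
\]
is convex on $\mathcal C$. Let $z$ run through the $O(\lambda^{J/2})$ points of $\lambda^{-1/2}\mathbb Z^J$ with $|z|\le m+J$. By Lemma \ref{lem:basic}(iv), each $H_z$ has a Lipschitz constant on $\mathcal C$ that is polynomial in $N$ and $D$. We have
\[
\sum_ze^{-H_z(\theta)}=e^{-\lambda U(\theta)}S(\theta),\qquad S(\theta)=\sum_ze^{-\lambda C_5|P_J\theta-z|^2}.
\]
On $K$ we have $|P_J\theta|\le m$, because $J\le\lambda$. The nearest grid point thus gives $S\ge s_0:=e^{-C_5J/4}$, and summing over the full lattice gives $S\le C$.

Now choose $z$ with probability proportional to $\int_{\mathcal C}e^{-H_z}$, draw $\theta$ from the density proportional to $e^{-H_z}1_{\mathcal C}$, and accept it with probability $s_0/S(\theta)$. An accepted point has law $\pi(\cdot\,|\,\mathcal C)$, and the acceptance probability is bounded below by a constant. So $O(\log(2/\zeta))$ trials suffice, up to an error $\zeta/2$. Carry out the integrations and the draws by the fact quoted above, with accuracy $c\zeta\lambda^{-J/2}$. Since the acceptance probability is bounded below, this changes the law of the accepted point by at most $\zeta/2$ in total variation. The total cost is polynomial.
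\end{proof}

\appendix

\section{PDE estimates}

The heat kernel on $\T^d$ has $L^1$ norm one, and its gradient has $L^1$ norm at most $Ct^{-1/2}$. Let $\mathbb B$ be one of $L^2$, $C(\T^d)$ or $H^n$, and let $q\in\{2,\infty\}$. Young's inequality in space and in time gives, for $\kappa\ge1$,
\begin{equation}\label{eq:heat}
\|e^{-\kappa t}\I g\|_{L^q([0,T];\mathbb B)}+\|e^{-\kappa t}\J g\|_{L^q([0,T];\mathbb B)}\le C\kappa^{-1/2}\|e^{-\kappa t}g\|_{L^q([0,T];\mathbb B)} .
\end{equation}
Here $g$ is scalar for $\I$ and vector valued for $\J$. Put $\|p\|_-=\|V\|_{C^1}+\|W\|_{H^1}+\|R\|_{C^2}+\|\phi\|_\infty$.

\begin{lemma}\label{lem:wp}
For every $p\in\mathcal P$, equation \eqref{eq:mild} has a unique solution $u_p\in C(\X)$, and $p\mapsto u_p$ is $C^3$. For $\|p\|_{\mathcal P}\le m$ the following hold, with constants depending only on $m$, $d$ and $T$.
\begin{enumerate}
\item[(i)] $\|u_p\|_\infty\le C$.
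\item[(ii)] For $\kappa\ge\kappa_0$, the operator $A=\mathrm{Id}-D_2F(p,u_p)$ has an inverse of norm at most $2$ for both norms $\|e^{-\kappa t}\,\cdot\,\|_\infty$ and $\|e^{-\kappa t}\,\cdot\,\|$.
\item[(iii)] $\|D^ku_p[\bar p_1,\dots,\bar p_k]\|_\infty\le C\|\bar p_1\|_-\cdots\|\bar p_k\|_-$ for $k=1,2,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness and short-time existence follow from \eqref{eq:heat} and the contraction principle. Global existence then follows from the a priori bound (i), which we now prove. A solution satisfies the linear equation $\partial_tu=\Delta u+\nabla\cdot(u\mathbf b)+R(u)$ with the continuous drift $\mathbf b=\nabla V+\nabla W*u$ and a bounded source. For a smooth drift, the homogeneous linear evolution preserves positivity and mass, so it contracts $L^1$. Hence
\[
\|u(t)\|_{L^1}\le\|\phi\|_\infty+T\|R\|_\infty .
\]
By \eqref{eq:heat}, solutions of the linear equation depend continuously on $\mathbf b$ in the supremum norm, so this bound extends to continuous drifts. It implies $\|\mathbf b\|_\infty\le C$. Inserting this in \eqref{eq:mild} and applying \eqref{eq:heat} with large $\kappa$ gives (i).

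Next,
\[
D_2F(p,u)v=\I[R'(u)v]+\J[v\nabla V+v\,\nabla W*u+u\,\nabla W*v].
\]
By \eqref{eq:heat} and (i), this operator has norm at most $C\kappa^{-1/2}$ in both weighted norms. A Neumann series gives (ii).

The map $F:\mathcal P\times C(\X)\to C(\X)$ is $C^3$. Indeed, it is a sum of bounded multilinear maps and of $\I[R(u)]$, and $(R,u)\mapsto R(u)$ is $C^3$ on $C_b^4(\R)\times C(\X)$. By uniqueness, (ii) and the implicit function theorem \cite[Theorem B.1]{CN}, the map $p\mapsto u_p$ is $C^3$.

Differentiating $u_p=F(p,u_p)$ expresses $A\,D^ku_p$ through derivatives of $F$ of order at most $k$, applied to the directions $\bar p_l$ and to lower derivatives of $u_p$. In these terms a direction $\bar p_l$ enters only through $e^{t\Delta}\bar\phi$, through $\nabla\bar V$, through derivatives of $\bar R$ of order at most two, or through a convolution $\nabla\bar W*v$. The last is bounded by $\|\nabla\bar W\|_{L^2}\|v\|_\infty$. Induction on $k$ gives (iii).
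\end{proof}

\section{Proof of Lemma \ref{lem:emp}}\label{app:emp}

Let $\F'=\F\cup w\F\cup w^2\F$, and let $\mathsf H(u)$ be the logarithm of its covering number at radius $u$ in the supremum norm. By Assumption \ref{as:smooth}, the functions in \eqref{eq:class} are uniformly bounded, and they are Lipschitz functions of $(\theta,\theta',v)$ for the norm $|\cdot|_a$. Splitting coordinates at $j=\lambda$ gives
\[
K^+\subset\{|\theta|\le m+1\}+\{|\theta|_b\le(m+1)\lambda^{-b}\}.
\]
For $0\le s<a$, the unit ball of $|\cdot|_s$ has metric entropy at most $Cu^{-1/(a-s)}$ at radius $u$ in the norm $|\cdot|_a$. This is the standard bound for diagonal operators \cite[Section 1.3]{CS}. With $q=1/(a-b)<2$, we obtain
\[
\mathsf H(u)\le Cu^{-1/a}+C(\lambda^{-b}/u)^q=C\lambda\big[(\lambda^{-a}/u)^{1/a}+(\lambda^{-a}/u)^q\big].
\]
Note that $1/a<q$. By \eqref{eq:small}, for each $l\ge0$ the class $\F'$ therefore has a net $\F_l\subset\F'$ of radius $2^{-l}\tau\delta$ with
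\[
\log\#\F_l\le o(\lambda)\,2^{lq},
\]
where $o(\lambda)$ is uniform in $l$, $D$ and $\theta_0$. It is enough to prove the lemma with $C\tau$ in place of $\tau$, and then to rename $\tau$.

For $g\in\F_0$ we have $\operatorname{Var}g(X_1)^2\le C\|g\|^2$. Bernstein's inequality gives
\[
P\Big(\big|\|g\|_N^2-\|g\|^2\big|>\tau^2(\|g\|^2+\delta^2)\Big)\le2e^{-c\tau^4N\delta^2}=2e^{-c\tau^4\lambda}.
\]
By a union bound, $|\|g\|_N-\|g\||\le\tau(\|g\|+\delta)$ for all $g\in\F_0$, except with probability $e^{-c_\tau\lambda}$. Every $f\in\F'$ is within $\tau\delta$ of $\F_0$ in the supremum norm, so the first inequality of the lemma follows.

Given the design, $\ip\eps g_N$ is centred Gaussian with variance $\|g\|_N^2/N$. Hence, for fixed $g$ and $l$, the bound
\begin{equation}\label{eq:link}
|\ip\eps g_N|\le\tau\delta\,2^{lq/2}\|g\|_N
\end{equation}
fails with probability at most $2\exp(-\tau^2\lambda2^{lq}/2)$. Take a union bound over $g\in\F_0$ with $l=0$, and over $g\in\F_{l+1}-\F_l$ for all $l\ge0$. The total failure probability is at most $\sum_l4\exp(-\tau^2\lambda2^{lq}/4)\le e^{-c_\tau\lambda}$.

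For $f\in\F'$, let $f_l\in\F_l$ be a nearest point. Then $f=f_0+\sum_l(f_{l+1}-f_l)$ and $\|f_{l+1}-f_l\|_\infty\le2^{1-l}\tau\delta$. By \eqref{eq:link}, and since $q<2$,
\[
|\ip\eps f_N|\le\tau\delta\|f_0\|_N+2\tau^2\delta^2\sum_{l\ge0}2^{-l(1-q/2)}\le C\tau\delta(\|f\|+\delta).
\]
Finally, $P(\|\eps\|_N>2)\le e^{-N/2}\le e^{-\lambda/2}$ by Gaussian concentration. \qed

\end{document}
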